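\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal blow-up threshold for the 2D pointwise NLS]{Blow-up for the pointwise NLS in dimension two:\\ optimal threshold and absence of blow-up in infinite time}
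\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Schr\"odinger equation with a focusing nonlinearity concentrated at a point, for every power and every datum in the energy space. We find, at each mass, the optimal energy threshold below which all solutions blow up. At the threshold, only standing waves exist for all times. Moreover, at every mass and energy, a solution blows up in finite time if and only if it is unbounded in the energy space.
\end{abstract}

\maketitle

\section{Introduction}

Concentrated nonlinearities describe a wave that propagates freely except at a very small nonlinear defect. The model with a focusing power is formally
\begin{equation}\label{formal}
i\partial_t\psi_t=-\Delta\psi_t-\beta|\psi_t|^{2\sigma}\delta_0\psi_t,\qquad \beta>0,\quad\sigma>0 .
\end{equation}
In dimensions one and three, blow-up occurs only for $\sigma\ge1$ \cite{AT,ADFT}. In dimension one, sharp conditions below the ground state were obtained by Holmer and Liu \cite{HL}. We refer to \cite{Te} for a survey.

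The planar model was constructed in \cite{CCT}, for $\sigma\ge1/2$ and data in a proper subset of the energy space. Adami, Carlone, Correggi and Tentarelli \cite{ACCT1} proved that, for all these powers, a datum with Schwartz regular part blows up if its energy is less than the least energy $\Lambda<0$ of the standing waves. In \cite{ACCT2} they showed that the standing waves form a stable and an unstable branch.

In the present paper we treat every $\sigma>0$ and the whole energy space, and we strengthen the blow-up theorem of \cite{ACCT1} in three further ways. First, we replace $\Lambda$ by the optimal threshold at each mass and we settle the case of equality. Second, up to the energy of the unstable branch, we characterize the data that blow up. Third, with no restriction on mass or energy, we turn the virial condition for blow-up into a necessary and sufficient one. In particular, no solution becomes unbounded in infinite time.

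The strict inequalities are handled by known methods: Glassey's argument \cite{Gl}, localized as in \cite{OT,HL}, and invariant sets as in \cite{BC,HL}. The other results rest on a rigidity theorem for the limits of the charge as $t\to\infty$. The idea of identifying such limits through their time spectrum is due to Komech and Komech \cite{KK}; see also \cite{Ko}. Those works concern bounded solutions of the Klein--Gordon equation, for which the spectrum is compact, and polynomial nonlinearities, so that Titchmarsh's convolution theorem applies. Here the spectrum may fill a half-line, the power is arbitrary, and the limit is not known to be bounded. We show that it is nevertheless an entire function of time. We also borrow Leray's argument on intervals of regularity \cite{Le} and the double Duhamel argument (see e.g.\ \cite{Tao}).

\subsection{Organization of the paper}
\begin{itemize}
\item[(i)] Section \ref{s:set} fixes the setting, states the main results, and deduces Theorems \ref{t:thr} and \ref{t:iff} from the later sections.
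\item[(ii)] Sections \ref{s:sw} and \ref{s:in} contain a variational inequality and the estimate of the moment of inertia.
\item[(iii)] Section \ref{s:gl} studies global solutions and proves Theorem \ref{t:alt}.
\item[(iv)] Section \ref{s:pf} proves the local theory and the rigidity theorem.
\item[(v)] Section \ref{s:opt} shows that the threshold is optimal.
\end{itemize}

\section{Setting and main results}\label{s:set}

\subsection{From linear to nonlinear point interactions}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R^2)$, antilinear in the first entry. A hat denotes the unitary Fourier transform in $x$, and $s=|k|^2$. For functions of time we set $\wt v(\xi)=\int e^{-i\xi t}v(t)\,dt$, and we call the support of $\wt v$ the \emph{spectrum} of $v$. For $\lambda\in\C\setminus(-\infty,0]$ let
\[
\wh G_\lambda(k)=\frac1{2\pi(s+\lambda)},\qquad L(\lambda)=\frac1{4\pi}\log\frac\lambda{\omega_0},\qquad\omega_0=4e^{-2\gamma},
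\]
where $\gamma$ is Euler's constant. For $\lambda>0$ one has $\|G_\lambda\|^2=1/(4\pi\lambda)$.

The energy space and the form of the linear point interaction \cite{AGHH,CCT} are
\begin{gather*}
V=\{\psi=\phi_\lambda+qG_\lambda:\ \phi_\lambda\in H^1(\R^2),\ q\in\C\},\qquad\|\psi\|_V^2=\|\phi_1\|_{H^1}^2+|q|^2,\\
\F(\chi,\psi)=\langle\nabla\chi_\lambda,\nabla\phi_\lambda\rangle+\lambda\langle\chi_\lambda,\phi_\lambda\rangle-\lambda\langle\chi,\psi\rangle+L(\lambda)\ov{q_\chi}\,q ,
\end{gather*}
where $\chi=\chi_\lambda+q_\chi G_\lambda$. Neither $V$, nor $\F$, nor the \emph{charge} $q$ depends on $\lambda>0$. A solution of \eqref{formal} on an interval $I$ is a function $\psi_t=\phi_{\lambda,t}+q(t)G_\lambda$ in $C(I;V)$ such that
\begin{equation}\label{eq}
i\frac d{dt}\langle\chi,\psi_t\rangle=\F(\chi,\psi_t)-\ov{q_\chi}\,g(t)\quad\forall\chi\in V,\qquad g:=\beta|q|^{2\sigma}q .
\end{equation}
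This is the weak formulation of \cite{CCT,ACCT1}. It is invariant under the time reversal $\psi_t\mapsto\ov{\psi_{-t}}$. Mass and energy are
\[
M(\psi)=\|\psi\|^2,\qquad E(\psi)=\F(\psi,\psi)-\frac\beta{\sigma+1}|q|^{2\sigma+2}.
\]

We shall use two consequences of \eqref{eq}, valid for any continuous $g$. For $\chi\in H^2$ one has $\F(\chi,\psi)=\langle-\Delta\chi,\psi\rangle-\ov{\chi(0)}q$. Hence $i\partial_t\psi=-\Delta\psi-q\delta_0$, that is,
\begin{equation}\label{duh}
e^{ist}\wh\psi_t(k)=\wh\psi_0(k)+\frac i{2\pi}\int_0^te^{is\tau}q(\tau)\,d\tau .
\end{equation}
Next, put $p_\lambda(t)=\int G_\lambda\psi_t\,dx$. Taking $\chi=G_\lambda$ with $\lambda>0$, and continuing analytically in $\lambda$, we get
\begin{equation}\label{plam}
i\frac d{dt}\big(e^{-i\lambda t}p_\lambda(t)\big)=e^{-i\lambda t}\big(L(\lambda)q(t)-g(t)\big),\qquad\lambda\in\C\setminus(-\infty,0].
\end{equation}

\subsection{Setting of the problem and previous results}
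The local theory of \cite{CCT} does not cover our range, so we prove the following statement in Section \ref{s:loc}.

\begin{pro}[Local theory]\label{p:loc}
Let $\sigma>0$. Every $\psi_0\in V$ generates a unique maximal solution on an interval $(-T_-,T_+)$, and this solution conserves $M$ and $E$. If $T_\pm<\infty$, then $|q(t)|\to\infty$ as $t\to\pm T_\pm$. For every $K$ there is $\delta>0$ such that the solutions with $\|\psi_0\|_V\le K$ exist on $[-\delta,\delta]$, and their charges are uniformly bounded and equicontinuous there.
\end{pro}

We say that $\psi$ \emph{blows up} forward (backward) if $T_+<\infty$ ($T_-<\infty$), and that it is \emph{global} if $T_+=T_-=\infty$. By the conservation laws, a bound on $|q(t)|$ is equivalent to a bound on $\|\psi_t\|_V$.

The standing waves \cite{ACCT1} are $e^{i(\omega(Q)t+\eta)}u_Q$, with $Q>0$, $\eta\in\R$ and
\[
u_Q=QG_{\omega(Q)},\qquad\omega(Q)=\omega_0e^{4\pi\beta Q^{2\sigma}}.
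\]
Their mass and energy are
\[
m(Q)=\frac{Q^2}{4\pi\omega(Q)},\qquad\E(Q)=-\frac{Q^2}{4\pi}+\frac{\sigma\beta}{\sigma+1}Q^{2\sigma+2}.
\]
We use these formulae for $Q=0$ too. Note that
\begin{equation}\label{der}
\E'(Q)=-\omega(Q)m'(Q)=\frac Q{2\pi}\big(4\pi\sigma\beta Q^{2\sigma}-1\big).
\end{equation}
Let $Q_c=(4\pi\sigma\beta)^{-1/(2\sigma)}$, $\omega_c=\omega(Q_c)$ and $\mu_c=m(Q_c)$. On $[0,Q_c]$ the mass increases from $0$ to $\mu_c$, while the energy decreases from $0$ to
\[
\Lambda=\E(Q_c)=-\frac\sigma{4\pi(\sigma+1)(4\pi\sigma\beta)^{1/\sigma}} .
\]
On $[Q_c,\infty)$ the mass decreases to $0$ and the energy increases to $+\infty$. The main theorem of \cite{ACCT1} states that $T_+<\infty$ if $\sigma\ge1/2$, $\phi_{\lambda,0}$ is a Schwartz function and $E(\psi_0)<\Lambda$.

\subsection{Main results}
For $0<\mu\le\mu_c$ let $Q_1(\mu)\le Q_c\le Q_2(\mu)$ be the solutions of $m(Q)=\mu$, and set $\Lambda_j(\mu)=\E(Q_j(\mu))$. For $\mu>\mu_c$ set $\Lambda_1(\mu)=\Lambda$. Thus $\Lambda_1(\mu)>\Lambda$ exactly when $\mu<\mu_c$. As $\mu\to0$ one has $\Lambda_1(\mu)\to0$ and $\Lambda_2(\mu)\to+\infty$.

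\begin{teo}[Optimal threshold for blow-up]\label{t:thr}
Let $\sigma>0$ and let $\psi_0\in V$ have mass $\mu>0$.
\begin{itemize}
\item[(i)] If $E(\psi_0)<\Lambda_1(\mu)$, then $\psi$ blows up in both time directions and, with an absolute constant $C$,
\[
T_++T_-\le\frac{C\mu}{\Lambda_1(\mu)-E(\psi_0)} .
\]
\item[(ii)] If $E(\psi_0)=\Lambda_1(\mu)$ and $\psi$ is not a standing wave, then $\psi$ blows up in both directions when $\mu\ne\mu_c$, and in at least one when $\mu=\mu_c$.
\item[(iii)] These statements are optimal. For all $\mu>0$ and $E_0>\Lambda_1(\mu)$ there is a global solution with mass $\mu$ and energy $E_0$, and there is a radial solution with mass $\mu$, energy less than $E_0$ and $T_+=\infty$. There is a solution with mass $\mu_c$ and energy $\Lambda$ that blows up in exactly one direction.
\end{itemize}
\end{teo}

\begin{teo}[Blow-up up to the unstable branch]\label{t:iff}
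Let $\sigma>0$ and let $\psi_0\in V$ have mass $\mu\in(0,\mu_c]$ and energy $E(\psi_0)\le\Lambda_2(\mu)$. Then $\psi$ is global if and only if $|q(0)|\le Q_2(\mu)$. If $|q(0)|>Q_2(\mu)$ and $E(\psi_0)<\Lambda_2(\mu)$, then $T_++T_-\le C\mu/(\Lambda_2(\mu)-E(\psi_0))$.
\end{teo}

\begin{teo}[Absence of blow-up in infinite time]\label{t:alt}
For every $\sigma>0$ and every $\psi_0\in V$ the following are equivalent:
\begin{itemize}
\item[(a)] $T_+<\infty$;
\item[(b)] $\sup_{0\le t<T_+}\|\psi_t\|_V=\infty$;
\item[(c)] $\limsup_{t\uparrow T_+}\E(|q(t)|)>E(\psi_0)$.
\end{itemize}
\end{teo}

Since $\Lambda=\min\E$, the hypothesis $E(\psi_0)<\Lambda$ of \cite{ACCT1} is a special case of (c).

\begin{cor}[Strong instability]\label{c:ins}
If $Q\ge Q_c$ and $\theta>1$, the solution with datum $\theta u_Q$ blows up in both time directions.
\end{cor}

Orbital instability was proved in \cite{ACCT2} for $Q>Q_c$ and $\sigma\ge1/2$. Theorem \ref{t:alt} is proved in Section \ref{s:gl} and Corollary \ref{c:ins} in Section \ref{s:in}. The other two theorems follow quickly from the results of those sections.

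\begin{proof}[Proof of Theorem \ref{t:iff}]
By Lemma \ref{l:bar}(a) and uniqueness, either $\psi$ is a standing wave with $|q|\equiv Q_2$, or $|q(t)|-Q_2$ never vanishes. If $|q|<Q_2$, the solution is global. If $|q|>Q_2$, then $\E(|q(t)|)>\Lambda_2$ for all $t$, and Corollary \ref{c:vir}(a) gives the bound when $E(\psi_0)<\Lambda_2$.

Suppose finally that $|q|>Q_2$, that $E(\psi_0)=\Lambda_2$, and that $\psi$ is global. Apply Proposition \ref{p:as} in both time directions. The limits of $|q|$ are at least $Q_2$, so \eqref{split} forces $\psi_+=\psi_-=0$. By Proposition \ref{p:thr}(a), $\psi$ is a standing wave. Its energy is then $\E(|q|)>\Lambda_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thr}]
Let $\mu\le\mu_c$ and $E(\psi_0)\le\Lambda_1$. By Lemma \ref{l:bar}(b), either $\psi$ is a standing wave of energy $\Lambda_1$, or $|q(0)|>Q_2$. So (i) and (ii) follow from Theorem \ref{t:iff} and Lemma \ref{l:bar}(c). For $\mu>\mu_c$, (i) follows from Corollary \ref{c:vir}(a), since $\E\ge\Lambda$, and (ii) follows from Proposition \ref{p:thr}(b) and time reversal. Part (iii) is proved in Section \ref{s:opt}.
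\end{proof}

\begin{rem}[Nonradial part]\label{r:rad}
If $\varphi\in H^1$ has zero circular means and $\psi$ solves \eqref{eq}, then so does $\psi_t+e^{it\Delta}\varphi$. Hence the theorems may also be applied to the radial part of $\psi_0$ alone.
\end{rem}

\section{Standing waves}\label{s:sw}

For $\mu>0$ define $W_\mu(Q)=\E(Q)+\frac{Q^2}{4\pi}\log\frac{m(Q)}\mu$, with $W_\mu(0)=0$.

\begin{lem}[Energy at given mass and charge]\label{l:bar}
If $\psi\in V$ has mass $\mu>0$, then $E(\psi)\ge W_\mu(|q|)$. Moreover, for $\mu\le\mu_c$:
\begin{itemize}
\item[(a)] if $|q|=Q_2(\mu)$ and $E(\psi)\le\Lambda_2(\mu)$, then $\psi=e^{i\eta}u_{Q_2(\mu)}$;
\item[(b)] if $|q|\le Q_2(\mu)$ and $E(\psi)\le\Lambda_1(\mu)$, then $\psi=e^{i\eta}u_{Q_1(\mu)}$;
\item[(c)] $\Lambda_1(\mu)<\Lambda_2(\mu)$ unless $\mu=\mu_c$.
\end{itemize}
\end{lem}

\begin{proof}
If $q=0$, then $E(\psi)=\|\nabla\psi\|^2>0$. Otherwise the choice $\lambda=|q|^2/(4\pi\mu)$ gives
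\[
E(\psi)=\|\nabla\phi_\lambda\|^2+\lambda\|\phi_\lambda\|^2+W_\mu(|q|).
\]
If $|q|=Q_j$, then $\lambda=\omega(Q_j)$ and $W_\mu(Q_j)=\Lambda_j$. This proves (a). By \eqref{der}, $W_\mu'(Q)=\frac Q{2\pi}\log\frac{m(Q)}\mu$. So $W_\mu$ is strictly decreasing on $[0,Q_1]$ and strictly increasing on $[Q_1,Q_2]$, which gives (b) and (c).
\end{proof}

\section{Moment of inertia}\label{s:in}

Fix a smooth nonincreasing $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $R>0$ set
\[
a(x)=\int_0^{|x|}2r\,\zeta(r/R)\,dr,\qquad\M_R(t)=\int a\,|\psi_t|^2\,dx .
\]
Then $a=|x|^2$ near the origin, $0\le a\le4R^2$, $\nabla^2a\le2I$ and $|\Delta^2a|\le C/R^2$. In this section $M$ and $E$ are the mass and the energy of the solution, and the constants are absolute.

\begin{pro}[Second derivative of $\M_R$]\label{p:vir}
Every solution satisfies, in the sense of distributions,
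\[
\ddot\M_R(t)\le8\big(E-\E(|q(t)|)\big)+CM/R^2 .
\]
\end{pro}

\begin{proof}
We regard $g$ as a given function in \eqref{eq} and prove that
\begin{equation}\label{linvir}
\ddot\M_R\le8\F(\psi,\psi)-8\Re(\ov qg)+\tfrac2\pi|q|^2+C\|\psi\|^2/R^2 .
\end{equation}
For $g=\beta|q|^{2\sigma}q$ this is the claim. The equation is now linear in $(\psi,g)$, so it is preserved by mollification in time, and \eqref{linvir} is stable under convergence in $C(I;V\times\C)$. We may therefore assume that $\psi\in C^\infty(I;V)$.

Then $(1-\Delta)\phi_{1,t}=(i\partial_t+1)\psi_t\in V\subset L^2\cap L^4$. So $\phi_{1,t}\in H^2\cap W^{2,4}$ has bounded gradient, and
\begin{equation}\label{near0}
\psi=O(|\log|x||),\qquad\nabla\psi=-\frac q{2\pi}\frac x{|x|^2}+O(1)\qquad\text{as }x\to0 .
\end{equation}
The operator $B=2\nabla a\cdot\nabla+\Delta a$ is bounded from $V$ to $L^2$ and antisymmetric on $V$. Since $i\dot\psi=-\Delta\psi$ for $x\neq0$, an integration by parts gives $\dot\M_R=\Im\langle\psi,B\psi\rangle$. Hence $\ddot\M_R=2\Re\langle B\psi,i\dot\psi\rangle$. We integrate by parts on $\Omega=\{|x|>\ep\}$, using
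\[
2\Re\big(\nabla\ov{B\psi}\cdot\nabla\psi\big)=4\nabla^2a(\nabla\ov\psi,\nabla\psi)+2\operatorname{div}(|\nabla\psi|^2\nabla a)+\nabla\Delta a\cdot\nabla|\psi|^2 .
\]
As $\ep\to0$, this yields
\[
\ddot\M_R=\int_\Omega\big(4\nabla^2a(\nabla\ov\psi,\nabla\psi)-\Delta^2a\,|\psi|^2\big)+\int_{|x|=\ep}\big(8\ep|\partial_r\psi|^2-4\ep|\nabla\psi|^2+8\Re\ov\psi\partial_r\psi\big)+o(1).
\]
By \eqref{near0}, the first two boundary terms add up to $\frac2\pi|q|^2+o(1)$. Moreover $\nabla^2a\le2I$, and
\[
\int_\Omega|\nabla\psi|^2+\Re\int_{|x|=\ep}\ov\psi\partial_r\psi=\Re\int_\Omega\ov\psi\,i\dot\psi\ \longrightarrow\ \F(\psi,\psi)-\Re(\ov qg).
\]
This proves \eqref{linvir}.
\end{proof}

\begin{cor}[Lifespan and averages of the charge]\label{c:vir}
\mbox{}
\begin{itemize}
\item[(a)] If $d>0$ and $\E(|q(t)|)\ge E+d$ for all $t$, then $T_++T_-\le CM/d$.
\item[(b)] If $T_+=\infty$, then $E\ge\Lambda$ and, for all $t_0\ge T>0$,
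\[
\int_{t_0}^{t_0+T}\big(\E(|q(t)|)-\Lambda\big)\,dt\le CM+3T(E-\Lambda).
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) Choose $R^2=CM/(4d)$, so that $\ddot\M_R\le-4d$. At the midpoint of any interval of existence of length $T$ we get $dT^2/2\le\M_R\le4R^2M$.

(b) Part (a) gives $E\ge\Lambda$. Take $R^2=T$ and test Proposition \ref{p:vir} with $\eta((t-t_0)/T)$, where $\eta\in C_c^\infty(-1,2)$ and $\mathbf 1_{[0,1]}\le\eta\le1$. Then use $\M_R\le4TM$ and $\E\ge\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ins}]
Let $\omega=\omega(Q)$ and $\Phi(r)=\beta Q^{2\sigma}r^2-\frac\beta{\sigma+1}r^{2\sigma+2}$. This function has a strict maximum at $r=Q$. On $V$ one has $E+\omega M\ge\Phi(|q|)$, with equality for multiples of $G_\omega$. Thus $\Phi(|q(t)|)\le\Phi(\theta Q)<\Phi(Q)$, and by continuity $|q(t)|>Q$ for all $t$. Since
\[
E(\theta u_Q)=\Phi(\theta Q)-\omega\theta^2m(Q)<\Phi(Q)-\omega m(Q)=\E(Q)\le\E(|q(t)|),
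\]
Corollary \ref{c:vir}(a) applies.
\end{proof}

\section{Global solutions}\label{s:gl}

In this section $T_+=\infty$, and constants may depend on the solution. We extend $q$ and $g$ by zero to $t<0$. By Corollary \ref{c:vir}(b) there is $C_0$ such that
\begin{equation}\label{uloc}
\int_t^{t+1}|q(\tau)|^{2\sigma+2}\,d\tau\le C_0^{2\sigma+2}\qquad\forall t\in\R .
\end{equation}
In particular $q$ and $g$ are tempered.

\subsection{Boundedness of the charge}
By \eqref{duh} and conservation of mass,
\begin{equation}\label{massb}
\int_0^\infty\Big|\int_t^{t'}e^{is\tau}q(\tau)\,d\tau\Big|^2ds\le16\pi M(\psi_0)\qquad\forall\,t'\ge t\ge0 .
\end{equation}
As $t'\to\infty$ the inner integral converges in the sense of distributions, hence weakly in $L^2(0,\infty)$. Therefore $\wt q$ is square integrable on $(-\infty,0)$, and
\begin{equation}\label{rad}
e^{-it\Delta}\psi_t\wto\psi_+\ \text{ in }L^2,\qquad\wh\psi_+(k)=\wh\psi_0(k)+\tfrac i{2\pi}\wt q(-s).
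\end{equation}
Next, integrate \eqref{plam} over $[0,\infty)$ for $\Im\lambda<0$, and let $\Im\lambda\to0$. We obtain, as distributions on $\R\setminus\{0\}$,
\begin{equation}\label{lap}
\wt g(\xi)=L(\xi-i0)\,\wt q(\xi)+ip_{\xi-i0}(0).
\end{equation}
The last term is in $L^2(\R)$. Indeed, $p_\lambda(0)=\frac12\int_0^\infty\frac{f(s)}{s+\lambda}ds$, where $f\in L^2(0,\infty)$ is the circular mean of $\wh\psi_0$.

The following result is the core of the paper. It is proved in Section \ref{s:rig}.

\begin{pro}[Rigidity]\label{p:rig}
Let $q:\R\to\C$ be continuous on an open set of full measure, and let $g=\beta|q|^{2\sigma}q$ satisfy $\sup_t\int_t^{t+1}|g|<\infty$. Assume that $\wt q=\wt g=0$ on $(-\infty,0)$ and that $\wt g=L\wt q$ on $(0,\infty)$. Then $q(t)=Ae^{i\omega t}$ a.e., for some $A\in\C$ and $\omega\ge0$.
\end{pro}

\begin{lem}[Limits of the charge]\label{l:lim}
Every sequence $t_n\to\infty$ has a subsequence along which $q(t_n+\cdot)\wto Ae^{i\omega t}$ weakly in $L^{2\sigma+2}_{\rm loc}$, with $|A|\le C_0$ and $\omega=\omega(|A|)$.
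\end{lem}

\begin{proof}
Write $q_n=q(t_n+\cdot)$ and $g_n=g(t_n+\cdot)$. By \eqref{uloc} we may assume that $q_n\wto q_\infty$ in $L^{2\sigma+2}_{\rm loc}$ and $g_n\wto g_\infty$ in $L^{(2\sigma+2)/(2\sigma+1)}_{\rm loc}$. Both sequences also converge as tempered distributions, and $q_\infty$ satisfies \eqref{uloc}.

By Fatou's lemma, $\liminf_n|q_n(t)|<\infty$ for a.e.\ $t$. For such a $t$, a subsequence of $\psi_{t_n+t}$ is bounded in $V$. By Proposition \ref{p:loc}, a further subsequence of $q_n$ converges uniformly near $t$. Hence, on an open set of full measure, $q_\infty$ is continuous and $g_\infty=\beta|q_\infty|^{2\sigma}q_\infty$.

Translation multiplies $\wt q$ and $\wt g$ by $e^{it_n\xi}$, and $e^{it_n\xi}F(\xi)\wto0$ for every $F\in L^2$. So \eqref{rad} and \eqref{lap} show that $q_\infty$ satisfies the hypotheses of Proposition \ref{p:rig}. Thus $q_\infty=Ae^{i\omega t}$ with $|A|\le C_0$. If $A=0$, the value of $\omega$ is irrelevant. If $A\ne0$, then $\omega>0$: indeed $q_\infty$ inherits \eqref{massb}, whose left side equals $\pi|A|^2(t'-t)$ when $\omega=0$. Finally $\wt g_\infty=L\wt q_\infty$ gives $L(\omega)=\beta|A|^{2\sigma}$, that is, $\omega=\omega(|A|)$.
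\end{proof}

\begin{pro}[Boundedness]\label{p:bd}
If $T_+=\infty$, then $\sup_{t\ge0}\|\psi_t\|_V<\infty$.
\end{pro}

\begin{proof}
By \eqref{uloc}, every unit interval contains a point where $|q|\le C_0$. If $q$ were unbounded, there would be $t_n\to\infty$ with $|q(t_n)|=C_0+1$. By Proposition \ref{p:loc}, a subsequence of $q(t_n+\cdot)$ would converge uniformly near $0$, to a function of modulus $C_0+1$ at $0$. This contradicts Lemma \ref{l:lim}.
\end{proof}

\subsection{Limit of the charge}
To treat condition (c) of Theorem \ref{t:alt} and the threshold energies, we need to know how the energy splits as $t\to\infty$.

\begin{pro}[Splitting of mass and energy]\label{p:as}
If $T_+=\infty$, then $|q(t)|$ has a limit $Q\ge0$, the function $\psi_+$ belongs to $H^1$, and
\[
\psi_t=q(t)G_{\omega(Q)}+e^{it\Delta}\psi_++r_t,\qquad\|\nabla r_t\|\to0\quad\text{as }t\to\infty .
\]
Moreover
\begin{equation}\label{split}
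E(\psi_0)=\E(Q)+\|\nabla\psi_+\|^2,\qquad M(\psi_0)=m(Q)+\|\psi_+\|^2+\lim_{t\to\infty}\|r_t\|^2 .
\end{equation}
\end{pro}

We do not claim that $\|r_t\|\to0$ in general.

\begin{proof}
By Propositions \ref{p:bd} and \ref{p:loc}, $q$ is bounded and uniformly continuous on $[0,\infty)$. Since $e^{-it\Delta}G_\lambda\wto0$, \eqref{rad} gives $\psi_+\in H^1$ and
\begin{equation}\label{wH1}
e^{-it\Delta}\phi_{\lambda,t}\wto\psi_+\quad\text{in }H^1,\qquad\text{for every }\lambda>0 .
\end{equation}
Take a subsequence as in Lemma \ref{l:lim}, with $t_n>1$, and set
\[
d_n(t)=q(t_n+t)-Ae^{i\omega t},\qquad r_n(t)=\phi_{\omega,t_n+t}-e^{i(t_n+t)\Delta}\psi_+ .
\]
The $d_n$ are uniformly bounded and tend to $0$ locally uniformly.

\emph{Step (i): negative frequencies.} Let $\kappa$ vanish on $(-\infty,-1]$, with $\kappa'\in C_c^\infty$. We claim that
\begin{equation}\label{neg}
\int_\delta^\infty s\,|\wt{\kappa d_n}(-s)|^2\,ds\to0\qquad\forall\delta>0 .
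\end{equation}
In this step extend $q$ to $t<0$ by $q(0)e^t$, which does not change $\kappa d_n$. By \eqref{rad}, for $s>0$,
\[
\wt q(-s)=-2\pi i\big(\wh\psi_+-\wh\phi_{1,0}\big)+iq(0)\Big(\frac1{s+1}-\frac1{s-i}\Big)\in L^2\big((1+s)\,ds\big).
\]
Hence there is $q^-\in H^{1/2}(\R)$ such that $q-q^-$ has spectrum in $[0,\infty)$. By density of $C_c^\infty$, we have $\kappa\,q^-(t_n+\cdot)\to0$ in $H^{1/2}$.

The rest, $d_n^+=d_n-q^-(t_n+\cdot)$, has spectrum in $[0,\infty)$, and $\ep_n:=\int|d_n^+|(1+t^2)^{-1}dt\to0$. For $S\ge\delta$, a smooth frequency cutoff splits $\kappa$ into a part with spectrum in $[-S/2,S/2]$ and a part $\kappa_S$ with $|\kappa_S(t)|\le C_\delta S^{-2}(1+t^2)^{-1}$. On $(-\infty,-S/2)$ the transforms of $\kappa d_n^+$ and $\kappa_Sd_n^+$ coincide. Thus $|\wt{\kappa d_n^+}(-s)|\le C_\delta\ep_ns^{-2}$ for $s\ge\delta$, and \eqref{neg} follows.

\emph{Step (ii): positive frequencies.} Let $\kappa\in C_c^\infty(-1,3)$ and $\lambda\ge1$. We have $|p_\lambda(t)|\le\|G_\lambda\|_{L^{4/3}}\|\psi_t\|_{L^4}\le C\lambda^{-3/4}$. Integrating \eqref{plam} against $\kappa(t-t_n)$ gives
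\[
\big|L(\lambda)\wt{\kappa q_n}(\lambda)-\wt{\kappa g_n}(\lambda)\big|\le C\lambda^{-3/4},
\]
where $q_n=q(t_n+\cdot)$ and $g_n=g(t_n+\cdot)$. As $g$ is bounded, we deduce
\begin{equation}\label{pos}
\sup_n\int_1^\infty L(\xi)^2\,|\wt{\kappa d_n}(\xi)|^2\,d\xi<\infty .
\end{equation}

\emph{Step (iii): $\int_0^1\|\nabla r_n(t)\|^2dt\to0$.} By \eqref{duh} and \eqref{rad}, as distributions in $s>0$,
\[
2\pi\,\wh r_n(t,k)=-i\int_t^\infty e^{is(\tau-t)}d_n(\tau)\,d\tau-\frac{d_n(t)}{s+\omega}.
\]
Here we could replace $q_n$ by $d_n$ because the right side vanishes for $e^{i\omega t}$. Choose a smooth $\kappa$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and $\rho\in C_c^\infty(-1,3)$ with $\rho+\kappa=1$ on $[0,\infty)$. Let $v_n=\rho d_n$. For $t\in[0,1]$,
\[
2\pi\,\wh r_n=-ie^{-ist}\,\wt{\kappa d_n}(-s)+y_n,\qquad y_n(t,s):=-i\int_t^\infty e^{is(\tau-t)}v_n(\tau)\,d\tau-\frac{v_n(t)}{s+\omega}.
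\]
The time Fourier transform of $e^ty_n$ is $\big(\frac1{\xi+s+i}-\frac1{s+\omega}\big)\wt{e^tv_n}(\xi)$. By Plancherel's theorem,
\[
\int_\R\int_0^\infty s\,e^{2t}|y_n|^2\,ds\,dt=\frac1{2\pi}\int_\R J(\xi)\,\big|\wt{e^tv_n}(\xi)\big|^2d\xi,
\]
where
\[
J(\xi)=\int_0^\infty\frac{s\,((\xi-\omega)^2+1)}{((\xi+s)^2+1)(s+\omega)^2}\,ds\le C\log(2+|\xi|)+C\max\{-\xi,0\}.
\]
The part $\xi<-1$ of this integral tends to $0$ by \eqref{neg}. The part $-1\le\xi\le N$ tends to $0$ because $v_n\to0$ in $L^2$. The part $\xi>N$ is $O(1/\log N)$ uniformly in $n$, by \eqref{pos}.

Together with \eqref{neg} for $\kappa d_n$, this shows that the frequencies $s>\delta$ contribute $o(1)$ to $\int_0^1\|\nabla r_n\|^2dt$. The frequencies $s\le\delta$ contribute at most $C\delta$, since $r_n$ is bounded in $L^2$. This proves the claim.

\emph{Step (iv): conclusion.} By Step (iii) and the inequality $\|r\|_{L^4}^2\le C\|r\|\|\nabla r\|$, the functions $t\mapsto\langle G_\omega,\phi_{\omega,t_n+t}\rangle$ tend to $0$ in $L^2(0,1)$. They are equicontinuous by \eqref{plam} and the uniform continuity of $q$, so they tend to $0$ uniformly. Writing the energy with $\lambda=\omega$ and using \eqref{wH1}, we get
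\[
E(\psi_0)=\E(|A|)+\|\nabla\psi_+\|^2+\|\nabla r_n(t)\|^2+o(1)\qquad\text{uniformly for }t\in[0,1].
\]
Integration in $t$ gives $\E(|A|)=E(\psi_0)-\|\nabla\psi_+\|^2$. The choice $t=0$ then gives $\|\nabla r_n(0)\|\to0$.

Hence the set of limit points of $|q(t)|$ is finite. It is also connected, so it is a single point $Q$. Since the sequence $t_n$ was arbitrary, $\|\nabla r_t\|\to0$. The formula for the mass follows from \eqref{wH1} and $\langle G_{\omega(Q)},\phi_{\omega(Q),t}\rangle\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alt}]
If (a) holds, then $|q(t)|\to\infty$, so (b) and (c) hold. If (a) fails, then (b) fails by Proposition \ref{p:bd} and (c) fails by \eqref{split}.
\end{proof}

\subsection{Solutions at the threshold}
If $T_-=\infty$, we denote by $\psi_-$ the weak limit of $e^{-it\Delta}\psi_t$ as $t\to-\infty$.

\begin{pro}[Solutions without radiation]\label{p:thr}
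\mbox{}
\begin{itemize}
\item[(a)] A nonzero global solution with $\psi_+=\psi_-=0$ is a standing wave.
\item[(b)] If $T_+=\infty$ and $E(\psi_0)=\Lambda$, then $M(\psi_0)=\mu_c$.
\end{itemize}
\end{pro}

\begin{proof}
(a) Here $q$ and $g$ denote the functions on the whole line, which are bounded and continuous. We use the subscripts $>$ and $<$ for their restrictions to $t>0$ and $t<0$. By \eqref{rad} and its backward version, $\wh\psi_0$ is radial and
\[
\wt{q_>}(-s)=2\pi i\,\wh\psi_0=-\wt{q_<}(-s)\qquad(s>0).
\]
So $\wt q=0$ on $(-\infty,0)$. Adding \eqref{lap} and its backward version, we get on $\R\setminus\{0\}$
\[
\wt g=L(\xi-i0)\,\wt{q_>}+L(\xi+i0)\,\wt{q_<}+i\big(p_{\xi-i0}(0)-p_{\xi+i0}(0)\big).
\]
For $\xi>0$ this reads $\wt g=L\wt q$. For $\xi=-s<0$ we have $L(\xi\mp i0)=L(s)\mp\frac i4$, and the last bracket equals $\pi i\,\wh\psi_0$. Thus $\wt g(-s)=\pi\wh\psi_0-\pi\wh\psi_0=0$.

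By Proposition \ref{p:rig}, $q=Ae^{i\omega t}$, and therefore $\wh\psi_0=A/(2\pi(s+\omega))$. Since $0\ne\psi_0\in L^2$, we have $A\ne0$ and $\omega>0$. Then $\wt g=L\wt q$ gives $\omega=\omega(|A|)$.

(b) By \eqref{split}, $Q=Q_c$ and $\psi_+=0$, and it suffices to show that $\|r_t\|\to0$. Let $H$ be the self-adjoint operator with form $\mathfrak h(v)=\F(v,v)-L(\omega_c)|q_v|^2$ on $V$. Its spectrum consists of the simple eigenvalue $-\omega_c$, with eigenfunction $G_{\omega_c}$, and of the absolutely continuous part $[0,\infty)$ \cite[Section I.5]{AGHH}. Define $\mathsf d\in V^*$ by $\langle\chi,\mathsf d\rangle=\ov{q_\chi}$. Then \eqref{eq} reads
\[
i\partial_t\psi=H\psi-b(t)\,\mathsf d,\qquad b=\beta\big(|q|^{2\sigma}-Q_c^{2\sigma}\big)q .
\]
Since $q$ is bounded and $\E''(Q_c)>0$, we have $|b|^2\le C(\E(|q|)-\Lambda)$. Corollary \ref{c:vir}(b) gives $\int_T^{2T}|b|^2\le C$ for all $T>0$. It follows that
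\begin{equation}\label{hil}
\sup_{t>0}\int_0^t\int_t^\infty\frac{|b(\tau)||b(\tau')|}{\tau'-\tau}\,d\tau'd\tau<\infty .
\end{equation}
Indeed, on $[t/2,t]\times[t,2t]$ this is Hilbert's inequality. Elsewhere $\tau'-\tau\ge\tau'/2$, and dyadic summation gives $\int_0^t|b|\le C\sqrt t$ and $\int_t^\infty|b(\tau')|\,d\tau'/\tau'\le C/\sqrt t$.

From $(H+\lambda)^{-1}\mathsf d=G_\lambda/(L(\lambda)-L(\omega_c))$ we see that the spectral measure $\nu$ of $\mathsf d$ satisfies $\int\frac{d\nu(s)}{s+\lambda}=4\pi/\log(\lambda/\omega_c)$. Its density on $(0,\infty)$ is therefore
\[
\nu'(s)=\frac{4\pi}{\pi^2+\log^2(s/\omega_c)} .
\]
For $0<\delta<\omega_c$ let $\Pi=\mathbf 1_{[0,\delta]}(H)$. As $\nu'$ increases on $(0,\delta)$, an integration by parts gives
\begin{equation}\label{ker}
\big|\langle\Pi\mathsf d,e^{i\tau H}\Pi\mathsf d\rangle\big|\le2\nu'(\delta)/|\tau| .
\end{equation}

Let $P=\mathbf 1_{[0,\infty)}(H)$. We have $P\psi_t=Pr_t$, $\|r_t-Pr_t\|\to0$ and
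\[
\mathfrak h(Pr_t)=\|\nabla r_t\|^2+\omega_c\|r_t-Pr_t\|^2\to0 .
\]
So the spectral measure of $P\psi_t$ concentrates at $0$, which is not an eigenvalue. Consequently $Y_t=e^{itH}\Pi\psi_t$ satisfies $Y_t\wto0$ and $\|Y_t\|-\|r_t\|\to0$. Moreover $\dot Y_t=ib(t)e^{itH}\Pi\mathsf d$ and
\[
\|Y_t\|^2=\langle Y_0,Y_t\rangle-\lim_{t'\to\infty}\langle Y_t-Y_0,Y_{t'}-Y_t\rangle .
\]
By \eqref{hil} and \eqref{ker}, $\limsup_{t\to\infty}\|r_t\|^2\le C\nu'(\delta)$, with $C$ independent of $\delta$. We conclude by letting $\delta\to0$.
\end{proof}

\section{Proofs of Propositions \ref{p:loc} and \ref{p:rig}}\label{s:pf}

\subsection{Local theory}\label{s:loc}
We follow the compactness scheme of \cite[Section 3.3]{Ca}. For $A>0$, the \emph{truncated problem} is \eqref{eq} with $g=F_A(q):=\beta\min\{|q|,A\}^{2\sigma}q$. The function $F_A$ is globally Lipschitz. The corresponding energy is $E_A(\psi)=\F(\psi,\psi)-2\int_0^{|q|}F_A(r)\,dr$.

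\begin{lem}[Truncated problem]\label{l:tr}
For every $\psi_0\in V$ the truncated problem has a unique solution $\psi\in C(\R;V)$. It conserves $M$ and $E_A$, and $\|\psi_t\|_V\le C_A\|\psi_0\|_V$. The modulus of continuity of $q$ is controlled by $A$ and a bound on $\|\psi_0\|_V$. If the data converge weakly in $V$, then the charges converge locally uniformly.
\end{lem}

\begin{proof}
Fix $\lambda_0$ with $L(\lambda_0)\ge\beta A^{2\sigma}+1$. Then $E_A+\lambda_0M$ is comparable to $\|\cdot\|_V^2$ and weakly lower semicontinuous.

Take increasing finite-dimensional subspaces of $V$ that contain $\psi_0$ and have dense union. The Galerkin approximations conserve $M$ and $E_A$, so they are global and bounded in $V$. Their scalar products with any $\chi$ in the union are eventually equi-Lipschitz in $t$. Hence a subsequence converges weakly in $V$ at every time, and in particular the charges converge pointwise and boundedly. The limit is a bounded, weakly continuous solution, along which $M$ and $E_A+\lambda_0M$ do not exceed their initial values.

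Consider two bounded, weakly continuous solutions on $[0,\infty)$ with the same datum. Integrating \eqref{plam} on the line $\Im\lambda=-c<0$, we get $L(\lambda)(\wt q_1-\wt q_2)=\wt g_1-\wt g_2$ there. Since $|L(\lambda)|\ge L(c)$, Plancherel's theorem gives
\[
L(c)\,\|e^{-ct}(q_1-q_2)\|_{L^2(0,\infty)}\le\operatorname{Lip}(F_A)\,\|e^{-ct}(q_1-q_2)\|_{L^2(0,\infty)} .
\]
For large $c$ this forces $q_1=q_2$, and the solutions coincide by \eqref{duh}. A solution on $[0,T]$ can be continued by the existence part, so uniqueness holds on bounded intervals as well.

By uniqueness we may restart the construction at any time and run it backward. Thus $M$ and $E_A$ are conserved. Since $q$ is continuous, the equivalent Hilbert norm $(\F(\psi_t,\psi_t)+\lambda_0\|\psi_t\|^2)^{1/2}$ is continuous, and so $\psi\in C(\R;V)$.

The functionals $\langle\chi,\cdot\rangle$ with $\chi\in V$ are dense in $V^*$, and they are Lipschitz along solutions. Approximating $\psi\mapsto q$ by them, we find $|q(t)-q(t')|\le(\ep+C_{\ep,A}|t-t'|)\|\psi_0\|_V$ for every $\ep>0$. The last assertion follows from the above compactness argument and uniqueness.
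\end{proof}

\begin{proof}[Proof of Proposition \ref{p:loc}]
The original and the truncated problem coincide as long as $|q|\le A$. This gives uniqueness, the maximal solution and the conservation laws. If $\|\psi_0\|_V\le K$, take $A=K+1$. By Lemma \ref{l:tr}, $|q|\le A$ on an interval $[-\delta,\delta]$ that depends only on $K$, and the charges are equicontinuous there. If $T_+<\infty$ and $|q(t_n)|$ were bounded for some $t_n\uparrow T_+$, then $\psi_{t_n}$ would be bounded in $V$, and the solution would extend beyond $T_+$.
\end{proof}

\subsection{Rigidity}\label{s:rig}
Let $\C_\pm$ be the open upper and lower half-planes, and write $f^\#(z)=\ov{f(\ov z)}$. A holomorphic function $f\not\equiv0$ on $\C_+$ is of \emph{bounded type} if $\log^+|f|$ has a harmonic majorant. We use three classical facts.

\begin{itemize}
\item[(F1)] If $f$ is of bounded type, then $\log|f|$ is the logarithm of the modulus of its Blaschke product plus a difference of positive harmonic functions. If $f$ is also entire, its \emph{mean type} is finite and given by
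\[
\tau(f):=\limsup_{y\to\infty}\frac{\log|f(iy)|}y=\lim_{R\to\infty}\frac2{\pi R}\int_0^\pi\log|f(Re^{i\theta})|\sin\theta\,d\theta .
\]
See \cite[Chapter 1]{dB}.
\item[(F2)] If $f$ is entire and both $f$ and $f^\#$ are of bounded type, then $f$ is of exponential type. This is Krein's theorem \cite{Kr}.
\item[(F3)] An entire function $f\not\equiv0$ of exponential type that is bounded on a horizontal line is bounded on $\R$, and its spectrum lies in $[-\tau(f),\tau(f^\#)]$. Conversely, a bounded function $f\not\equiv0$ with compact spectrum in $(-\infty,b]$ satisfies $\tau(f^\#)\le b$. This follows from the Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz theorems; see \cite[Chapter 6]{Bo}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:rig}]
Assume that $q\ne0$. Since $q$ and $g$ have spectrum in $[0,\infty)$, their Poisson integrals are holomorphic in $\C_+$; we denote them again by $q$ and $g$. They are bounded on $\Im z\ge1$. They are of bounded type, being dominated by the Poisson integrals of $|q|$ and $|g|$. Cauchy's estimates give $q''(z)=O((\Im z)^{-2})$ and $g'(z)=O((\Im z)^{-1})$ as $\Im z\to\infty$.

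\emph{Step (i): the equation in $\C_+$.} For $\Im w>0$ let $\ell(w)=\log(-iw)+\log\omega_0+\gamma$. We claim that, for $z\in\C_+$ and $\theta\in(0,\pi)$,
\begin{equation}\label{ray}
4\pi g'(z)=\int_{z+e^{i\theta}\R_+}q''(w)\,\ell(w-z)\,dw .
\end{equation}
By Cauchy's theorem we may take $\theta=\pi/2$. We use the formula $\int_0^\infty e^{-\xi y}\log y\,dy=-(\gamma+\log\xi)/\xi$. It shows that, on the line $\Im z=y$, the right side of \eqref{ray} has Fourier transform $4\pi i\xi L(\xi)e^{-y\xi}\wt q(\xi)$ for $\xi>0$, and $0$ for $\xi<0$. So does the left side. The difference is bounded on each such line and has spectrum in $\{0\}$, so it is constant. It tends to $0$ as $y\to\infty$, which proves \eqref{ray}.

\emph{Step (ii): continuation to $\C_-$.} Let $O\subset\R$ be the set of points near which $q$ is continuous and nonzero. It is open. It is dense because, by reflection, $q$ cannot vanish on an interval. The function $h=g/q$ is meromorphic in $\C_+$ and has continuous positive boundary values $\beta|q|^{2\sigma}$ on $O$. By reflection it extends meromorphically to $\C_+\cup O\cup\C_-$.

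On $O$ we have $q=(h/\beta)^{1/\sigma}/q^\#$, and the right side is holomorphic just below $O$. So $q$ and $g$ continue analytically across each point of $O$, and the continuations satisfy
\begin{equation}\label{ode}
\frac{q'}q=\frac{h'}{\sigma h}-\frac{(q^\#)'}{q^\#},\qquad g=hq .
\end{equation}
The functions $h$ and $q^\#$ are single-valued in $\C_-$. Let $Z\subset\C_-$ be the discrete set of their zeros and poles. By \eqref{ode}, $q$ and $g$ continue along every path that crosses $O$ and then stays in $\C_-\setminus Z$. Any two branches of $q$ at a point differ by a nonzero constant factor, and the corresponding branches of $g$ differ by the \emph{same} factor.

\emph{Step (iii): $q$ and $g$ are entire.} Take $z_0\in\C_-\setminus Z$ and $x_1<x_2$ in $O$ such that the segments $[z_0,x_j]$ avoid $Z$. For fixed $z_0$, this excludes only countably many points of $O$. Let $\Gamma_j=z_0+e^{i\theta_j}\R_+$ be the ray through $x_j$, and let $S$ be the open convex sector between the two rays.

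For small $\ep$, the functions $q$ and $g$ continue from $\C_+$ to holomorphic functions $q_j$ and $g_j$ on the $\ep$-neighbourhood $U_j$ of $\Gamma_j$. With $\theta=\theta_j$, both sides of \eqref{ray} are holomorphic in $z\in U_j$. So \eqref{ray} holds for $q_j$ and $g_j$ throughout $U_j$.

Near $z_0$ we have $q_1=cq_2$ and $g_1=cg_2$ for some constant $c$. Define $v=q_1''$ along $\Gamma_1$ and $v=cq_2''$ along $\Gamma_2$; the two definitions agree near $z_0$. Let $z$ be close to $z_0$, with $\Im z<\Im z_0$. In \eqref{ray}, deform the ray from $z$ into $[z,z_0]\cup\Gamma_j$. Subtracting the two identities, the terms with $g_j$ and the integrals over $[z,z_0]$ cancel. We are left with
\[
\int_{\partial S}v(w)\,\ell(w-z)\,dw=0 .
\]
Differentiating in $z$, we see that the Cauchy integral
\[
\mathcal C(z)=\frac1{2\pi i}\int_{\partial S}\frac{v(w)}{w-z}\,dw
\]
vanishes on an open subset of the connected set $\C\setminus\ov S$, hence on all of it. Orient $\partial S$ positively. By the jump formula, $\mathcal C|_S$ has boundary values $v$ on $\Gamma_1\setminus\{z_0\}$. Since $v=q''$ on $\Gamma_1\cap\C_+$, it follows that $\mathcal C=q''$ in $S\cap\C_+$.

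Thus $q''$ extends holomorphically to $S$. Every disc centred at $i$ lies in such a sector, so $q$ is entire. By \eqref{ray} with $\theta=\pi/2$, $g$ is entire too.

\emph{Step (iv): the spectrum is a point.} By \eqref{ode}, the function $\log|h|-\sigma\log|qq^\#|$ is constant off a discrete subset of $\C$. It equals $\log\beta$ on $O$. Therefore, on all of $\C$,
\begin{equation}\label{mod}
|g|=\beta|q|^{1+\sigma}|q^\#|^\sigma,\qquad|g^\#|=\beta|q^\#|^{1+\sigma}|q|^\sigma .
\end{equation}
Apply (F1) to $g$ and $q$ in the identity
\[
\sigma\log|q^\#|=\log|g|-(1+\sigma)\log|q|-\log\beta .
\]
Comparing multiplicities, the Blaschke terms add up to $\sigma\log|B|\le0$, where $B$ is the Blaschke product formed with the zeros of $q^\#$ in $\C_+$. So $\log|q^\#|$ has a positive harmonic majorant. Hence $q^\#$ is of bounded type, and by \eqref{mod} so is $g^\#$.

By (F2) and (F3), $q$ and $g$ are bounded on $\R$, and the spectrum of $q$ lies in $[\alpha,b]$, where $\alpha=-\tau(q)$ and $b=\tau(q^\#)\ge0$. By hypothesis the spectrum of $g$ then lies in $[0,b]$, so $\tau(g^\#)\le b$. On the other hand, \eqref{mod} and (F1) give
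\[
\tau(g^\#)=(1+\sigma)\tau(q^\#)+\sigma\tau(q)=b+\sigma(b-\alpha).
\]
Hence $b\le\alpha$, and the spectrum of $q$ is the single point $b$. Since $q$ is bounded, $q(t)=Ae^{ibt}$.
\end{proof}

\section{Optimality of the threshold}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{t:thr}(iii)]
Given $\mu>0$ and $E_0>\Lambda_1(\mu)$, choose $Q$ slightly smaller than $Q_1(\min\{\mu,\mu_c\})$. Then $0<Q<Q_c$, $m(Q)<\mu$ and $\E(Q)<E_0$.

\emph{Step (i): global solutions.} Take $\varphi\in H^1\setminus\{0\}$ with zero circular means. After a multiplication and a dilation, $\|\varphi\|^2=\mu-m(Q)$ and $\|\nabla\varphi\|^2=E_0-\E(Q)$. By Remark \ref{r:rad}, $e^{i\omega(Q)t}u_Q+e^{it\Delta}\varphi$ is a global solution with mass $\mu$ and energy $E_0$.

\emph{Step (ii): radial solutions.} Take a radial $\varphi$ with $\wh\varphi\in C_c^\infty(\R^2\setminus\{0\})$, $\|\varphi\|^2=\mu-m(Q)$ and $\|\nabla\varphi\|^2<E_0-\E(Q)$. For large $T$ let
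\[
\Phi_t=\theta_Te^{i(t+T)\Delta}\varphi,\qquad\psi_0=u_Q+\Phi_0,
\]
where $\theta_T\to1$ is chosen so that $M(\psi_0)=\mu$. Then $E(\psi_0)<E_0$ for large $T$. The functions $\Phi_t(0)$ and $\Delta\Phi_t(0)$ tend to $0$ in $L^1\cap L^\infty(0,\infty)$ as $T\to\infty$. We have
\[
\frac d{dt}\langle\Phi_t,\psi_t\rangle=i\,\ov{\Phi_t(0)}\,q(t),\qquad\F(\Phi_t,\psi_t)=\langle-\Delta\Phi_t,\psi_t\rangle-\ov{\Phi_t(0)}\,q(t),
\]
and the first identity also holds with $\Delta\Phi$ in place of $\Phi$. Hence, uniformly for $t\ge0$ as long as $|q|\le Q_c$,
\[
M(\psi_t-\Phi_t)=m(Q)+o(1),\qquad E(\psi_t-\Phi_t)=\E(Q)+o(1).
\]
The charge of $\psi_t-\Phi_t$ is $q(t)$, and $W_{m(Q)}(Q_c)>W_{m(Q)}(Q)=\E(Q)$. By Lemma \ref{l:bar}, $|q(t)|$ never reaches $Q_c$ if $T$ is large. So $T_+=\infty$.

\emph{Step (iii): blow-up in exactly one direction.} For $n\ge2$ let $\psi^n$ have datum $(1+\frac1n)u_{Q_c}$. By Corollary \ref{c:ins}, there is a first time $t_n>0$ at which its charge has modulus $2Q_c$. Lemma \ref{l:tr} with $A=2Q_c$ gives $t_n\to\infty$, since the limit solution is a standing wave with $|q|\equiv Q_c$.

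A subsequence of $\psi^n_{t_n}$ converges weakly in $V$ to some $\varphi$ with $|q_\varphi|=2Q_c$. By Lemma \ref{l:tr} again, the solution with datum $\varphi$ has $|q(t)|\le2Q_c$ for all $t\le0$, so $T_-=\infty$. Both $M$ and $E$ are weakly lower semicontinuous on $V$, so $M(\varphi)\le\mu_c$ and $E(\varphi)\le\Lambda$. Part (i) of the theorem then forces $E(\varphi)=\Lambda$ and $M(\varphi)=\mu_c$. Since $\E(2Q_c)>\Lambda$, the solution is not a standing wave. By part (ii), $T_+<\infty$.
\end{proof}

\end{document}
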